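\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stability of stochastically switched ODEs\\ can be tested in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a linear ordinary differential equation in $\R^d$ whose matrix is switched among finitely many values by a continuous time Markov chain. Whether solutions decay or blow up depends on the sign of the top Lyapunov exponent. This sign can change many times as the switching rate varies, and in discrete time no algorithm can approximate the exponent. We prove that in continuous time the exponent can be approximated in randomized polynomial time, for arbitrary matrices in arbitrary dimension. The reason is that, in natural units, the growth rate observed up to time $t$ differs from the exponent by at most $Cd^6h^3/\sqrt t$ in expectation, where $h-1$ is the largest mean hitting time of the chain and $C$ is an absolute constant. No irreducibility, positivity, or spectral gap is assumed of the matrices. When the individual matrices and their average are Hurwitz, we use this to determine stability at all switching rates at once, up to a prescribed margin, in polynomial time. In contrast, for three integer matrices of size $32$ with eigenvalues $0$ and $-1$, we show that it is undecidable whether some switching rate makes the process go to zero.
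\end{abstract}

\section{Introduction}\label{intro}

Let $I_t$ be a Markov chain on a finite set $E$, let $\{A_i\}_{i\in E}$ be real $d\times d$ matrices, and let $X_t$ solve $\dot X_t=A_{I_t}X_t$. Given the matrices and the switching rates, does $X_t$ go to zero or to infinity? The answer is given by the sign of the top Lyapunov exponent $\lambda$, so the problem is to find $\lambda$.

In \cite{benaim}, it is shown that switching between two Hurwitz matrices (matrices whose eigenvalues have negative real part) can cause a blowup. In \cite{lawley}, Lawley, Mattingly, and Reed prove that Hurwitz matrices give stability for slow switching and that a Hurwitz average gives stability for fast switching. They then show that these conditions do not control the rates in between, where the system can pass from stable to unstable and back any prescribed number of times. Both papers rely on an explicit invariant density on the circle. In higher dimensions, the corresponding formula of Khas'minskii \cite{khas} involves an invariant measure on the sphere that is rarely explicit, and a grid on the sphere has size exponential in $d$.

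In this paper, we show that the problem is nevertheless tractable. For every family of matrices, the growth of a single trajectory over a time that is polynomial in $d$, in the hitting times of the chain, and in $1/\eps$ determines $\lambda$ to within $\eps$ (Theorem \ref{finite}). Thus $\lambda$ can be approximated in randomized polynomial time (Theorem \ref{fixed}). In the Hurwitz setting of \cite{lawley}, all the stable and unstable switching rates can be found in polynomial time, apart from those where $|\lambda|\le\eps$ (Theorem \ref{all}). We also find a limit to what can be computed. Without the Hurwitz assumption, no algorithm decides whether a stabilizing rate exists (Theorem \ref{undecidable}).

We now place these results in context. Mean square stability reduces to linear algebra \cite{feng}, but it is a stronger property than almost sure stability. Bolzern, Colaneri, and De Nicolao \cite{bolzern} characterize exponential almost sure stability by contraction on average over sufficiently many switches, and they test this by Monte Carlo. They have no general bound on the number of switches, so a test that fails is inconclusive. Theorem \ref{finite} supplies a bound of this kind. Expansions of $\lambda$ for very slow and very fast switching between Metzler matrices are given in \cite{mss}. For products of independent matrices in discrete time, Tsitsiklis and Blondel \cite{tb} prove, using singular matrices, that no algorithm approximates the exponent. Methods with proven rates of convergence assume positivity or irreducibility \cite{pollicott,protasov,baraviera}, and their constants depend on the matrices. Without such assumptions, the exponent is known to be continuous on invertible matrices \cite{aev}, and limit theorems hold when it is simple \cite{barrientos}. We are not aware of an earlier bound for general matrices that is polynomial in the dimension.

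The proof of Theorem \ref{finite}, in Section \ref{basic}, has two parts. First, we show that the randomness of the holding times prevents the past and the future of the trajectory from cancelling. This part combines an estimate of Tur\'an--Nazarov type \cite{nazarov} with Mahler's device of bounding a coefficient one variable at a time \cite{mahler}. Second, we control the transient growth. Here we use a norm constructed by Morris \cite{morris} and a variant of an inequality of Bochi \cite{bochi}; see \cite{colbrook} for a related uniform bound on deterministic products. Section \ref{medium} contains the algorithms and Section \ref{slow} contains the undecidability result.

We end the introduction with notation. Take $E=\{0,\dots,n-1\}$. The chain $I_t$ has generator $rQ$, where $Q$ is irreducible and $r>0$ is the switching rate. We write $\pi$ for its stationary distribution and $\bar A=\sum_i\pi_iA_i$. Let $S_t$ be the solution operator, so that $X_t=S_tX_0$. Unless marked otherwise, $\|\cdot\|$ is the Euclidean norm or its operator norm. By the subadditive ergodic theorem \cite{kingman}, for every initial distribution of the chain we have almost surely
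\begin{equation}\label{lambda}
\lambda=\lambda(r):=\lim_{t\to\infty}\frac1t\log\|S_t\|=\inf_{t>0}\frac1t\E_\pi\log\|S_t\|.
\end{equation}
If $\lambda<0$, then almost surely every solution goes to zero. If $\lambda>0$, then by Oseledets' theorem $\|X_t\|\to\infty$ almost surely for Lebesgue almost every $X_0$.

Let $K>0$ be any number with $\|A_i\|\le K$ and $r|Q_{ii}|\le K$ for all $i$. Let $H$ be the largest mean time that $I_t$ takes to get from one state to another, and put
\[
h=1+KH.
\]
For example, if $Q=\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$, then $h=1+K/r$. The letters $C$ and $c$ denote positive \emph{absolute} constants that may change from line to line. For a random variable $Y$, we write $\|Y\|_4$ for its $L^4$ norm and $\|Y\|_\psi=\inf\{u>0:\E e^{|Y|/u}\le2\}$.

\section{Finite time determines the growth rate}\label{basic}

\begin{theorem}[finite time]\label{finite}
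There is an absolute constant $C$ such that for all matrices $\{A_i\}_{i\in E}$, every irreducible generator $rQ$, every initial distribution of the chain, and every $t>0$,
\[
\E\big|\log\|S_t\|-\lambda t\big|\le Cd^6h^3\sqrt{Kt}.
\]
\end{theorem}

We first normalize. Divide all the $A_i$ and $r$ by $2K$, which changes the unit of time, and then replace $A_i$ by $A_i-\lambda I$, which multiplies $S_t$ by $e^{-\lambda t}$. At the cost of at most doubling $h$, we may therefore assume until the end of the proof that
\[
\|A_i\|\le1,\qquad r|Q_{ii}|\le1,\qquad h=1+H,\qquad\lambda=0.
\]
We construct $I_t$ from a Poisson clock of rate one. The times $\tau_1,\tau_2,\dots$ between rings are independent exponential variables of mean one. The states $\xi_1,\xi_2,\dots$ occupied during these times form an independent Markov chain with transition matrix $I+rQ$, which we call the skeleton. From any state, the mean number of steps until the skeleton next visits a given state is at most $h$. In particular $1/\pi_i\le h$ for each $i$, and so $n\le h$.

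The proof uses six lemmas. The first is the source of the polynomial dependence on the dimension.

\begin{lemma}\label{recurrence}
Let $B$ be a linear operator with spectral radius at most $\frac12$ on a real or complex vector space of dimension $D$. Let $a_k=\ell(B^kv)$ for a vector $v$ and a linear functional $\ell$. Then
\[
\sum_{k\ge0}|a_k|\le3^D\sum_{k<D}|a_k|.
\]
\end{lemma}

\begin{proof}
By Cramer's rule, $\sum_ka_kz^k=p(z)/q(z)$, where $q(z)=\det(I-zB)$ and $p$ is a polynomial of degree less than $D$. Hence $p$ is a truncation of $q(z)\sum_{k<D}a_kz^k$. The sum of the absolute values of the coefficients is a submultiplicative norm on power series. Factoring $q$ shows that this norm is at most $(3/2)^D$ for $q$ and at most $2^D$ for $1/q$.
\end{proof}

\begin{lemma}\label{one}
Let $\|A\|\le1$, let $x,y\in\R^d$, and let $\tau$ be exponential with mean one. Then
\[
\E\log|y^Te^{\tau A}x|\ge\log\max\{|y^Tx|,|y^TAx|\}-Cd\log(2d).
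\]
\end{lemma}

\begin{proof}
For $z\in\mathbb{C}$, put $\Phi(z)=y^Te^{zA}x$ and $\mu(z)=\sum_{k\ge0}2^{-k}|\Phi^{(k)}(z)|$. Taylor's formula gives $\mu(z+\zeta)\le e^{2|\zeta|}\mu(z)$. If $\mu(0)=0$ there is nothing to prove, so we scale $x$ to make $\mu(0)=1$. Then $|\Phi(z)|\le e^{2|z|}$ and $\mu(2\mathrm{i})\ge e^{-4}$. By Lemma \ref{recurrence} with $B=A/2$ and Cauchy's estimates,
\[
e^{-4}\le3^d\sum_{k<d}2^{-k}|\Phi^{(k)}(2\mathrm{i})|\le2\cdot3^d\,d!\max_{|z-2\mathrm{i}|=1}|\Phi(z)|.
\]
So there is a point $z_0$ with $|z_0-2\mathrm{i}|=1$ and $-\log|\Phi(z_0)|\le Cd\log(2d)$.

The function
\[
u(z)=2(\operatorname{Re}z+\operatorname{Im}z+4)-\log|\Phi(z)|
\]
is superharmonic on $\mathbb{C}$ and nonnegative on the closure of the quadrant $\Omega=\{\operatorname{Re}z>-2,\ \operatorname{Im}z>0\}$. Therefore $u(z_0)\ge\int_{\partial\Omega}u\,d\omega$, where $\omega$ is the harmonic measure of $\Omega$ seen from $z_0$. The map $z\mapsto(z+2)^2$ sends $\Omega$ onto the upper half plane and sends $z_0$ into a fixed compact subset of it. The Poisson formula then shows that the density of $\omega$ at $t\ge0$ is at least $c(t+2)^{-3}$, and hence at least $ce^{-t}$. It follows that $\E u(\tau)\le Cu(z_0)\le Cd\log(2d)$, which gives $\E\log|\Phi(\tau)|\ge-Cd\log(2d)$. Since $|\Phi(0)|$ and $|\Phi'(0)|$ are at most $2$, the lemma follows.
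\end{proof}

Next we cut the trajectory into independent pieces, each of which contains every short pattern of switches. Suppose that $\xi_1=0$. Let $L$ be the smallest integer such that $\xi_{L+1}=0$ and $\xi_1,\dots,\xi_L$ contains as a subsequence the list $0,1,\dots,n-1$ repeated $d^2$ times. We call the first $L$ steps a \emph{tour}, and we put
\[
G=e^{\tau_LA_{\xi_L}}\cdots e^{\tau_1A_{\xi_1}},\qquad T=\tau_1+\dots+\tau_L.
\]
Repeating the construction gives independent copies $(G_k,T_k)$ of $(G,T)$. Write $\Pi_m=G_m\cdots G_1$ and $\Pi_0=I$. Observe that $\|G^{\pm1}\|\le e^T$.

The integer $L$ is a sum of $nd^2$ successive passage times of the skeleton. By Markov's inequality and the Markov property, each of them exceeds $k\lceil2h\rceil$ with probability at most $2^{-k}$. Also $\E e^{\theta T}=\E(1-\theta)^{-L}\le\E e^{2\theta L}$ for $0\le\theta\le\frac12$. Since $n\le h$, we obtain
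\begin{equation}\label{tour}
\|L\|_\psi+\|T\|_\psi\le Cd^2h^2.
\end{equation}

For a word $w=(i_1,\dots,i_k)$ in the alphabet $E$, write $|w|=k$ and $A_w=A_{i_k}\cdots A_{i_1}$, with $A_w=I$ for the empty word. For a matrix $M$ and a vector $x$, define $N(M,x)\ge0$ by
\[
N(M,x)^2=\sum_w(2n)^{-|w|}\|MA_wx\|^2.
\]
We think of $x$ as the present state and of $M$ as the future evolution. The next lemma says that inserting a tour between them produces a vector of size about $N(M,x)$, even if $Mx$ itself is extremely small.

\begin{lemma}\label{cancel}
For every invertible $M$ and every $x\ne0$,
\begin{align}
|\log N(M,Gx)-\log N(M,x)|&\le\sqrt{2n}\,T,\label{lip}\\
\big|\E\log\|MGx\|-\log N(M,x)\big|&\le Cd^3h^3\log(2d).\label{nocancel}
\end{align}
\end{lemma}

\begin{proof}
The function $N(M,\cdot)$ is a norm, and $N(M,A_ix)\le\sqrt{2n}\,N(M,x)$. Summing the exponential series gives $N(M,e^{tA_i}x)\le e^{\sqrt{2n}|t|}N(M,x)$ for all real $t$, which proves (\ref{lip}). Since $\|MGx\|\le N(M,Gx)$, the upper bound on $\E\log\|MGx\|$ in (\ref{nocancel}) follows from (\ref{lip}) and (\ref{tour}).

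For the lower bound, consider the operator $B(Y)=(2n)^{-1}\sum_iA_iYA_i^T$ on $d\times d$ matrices. Its norm is at most $\frac12$, and
\[
a_k:=\operatorname{tr}\big(MB^k(xx^T)M^T\big)=(2n)^{-k}\sum_{|w|=k}\|MA_wx\|^2\le2^{-k}\max_{|w|=k}\|MA_wx\|^2.
\]
By Lemma \ref{recurrence} with $D=d^2$, there are a word $w$ with $|w|<d^2$ and a unit vector $y$ such that
\begin{equation}\label{short}
N(M,x)^2\le2\cdot3^{d^2}|y^TMA_wx|^2.
\end{equation}
Condition on the skeleton. The word $w$ is a subsequence of $\xi_1,\dots,\xi_L$, so there are exponents $\alpha_k\in\{0,1\}$ with $A_w=A_{\xi_L}^{\alpha_L}\cdots A_{\xi_1}^{\alpha_1}$. For $0\le k\le L$, put
\[
\Phi_k=y^TMe^{\tau_LA_{\xi_L}}\cdots e^{\tau_{k+1}A_{\xi_{k+1}}}A_{\xi_k}^{\alpha_k}\cdots A_{\xi_1}^{\alpha_1}x.
\]
Applying Lemma \ref{one} to the variable $\tau_k$, with the other holding times fixed, gives
\[
\E[\log|\Phi_{k-1}|\mid\xi]\ge\E[\log|\Phi_k|\mid\xi]-Cd\log(2d).
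\]
Fubini's theorem applies because $\log|\Phi_k|$ is at most $T$ plus a constant. Now $\Phi_0=y^TMGx$ and $\Phi_L=y^TMA_wx$. Summing over $k$ and averaging over the skeleton, we find
\[
\E\log\|MGx\|\ge\log|y^TMA_wx|-Cd\log(2d)\,\E L.
\]
Together with (\ref{short}) and (\ref{tour}), this proves (\ref{nocancel}).
\end{proof}

From now on, put
\[
\sigma=C_1d^3h^3\log(2d),
\]
where $C_1$ is a sufficiently large absolute constant. In particular, $\sigma\ge1$ and $\|T\|_4\le\sigma$.

\begin{lemma}\label{moments}
For $0<s\le1/\sigma$ and $x\ne0$,
\[
\limsup_{m\to\infty}\frac1m\log\E\|\Pi_mx\|^s\le\sigma^2s^2.
\]
\end{lemma}

\begin{proof}
Put $F_j(x)=\E\log\|\Pi_jx\|$. For $j\ge1$, the product $\Pi_j$ has the same law as $MG$, where $M$ is a copy of $\Pi_{j-1}$ independent of $G$. By (\ref{nocancel}), $F_j(x)$ differs from $\E\log N(M,x)$ by at most $Cd^3h^3\log(2d)$. By (\ref{lip}), for every realization of a tour and every $x\ne0$,
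\begin{equation}\label{harnack}
|F_j(Gx)-F_j(x)|\le\sqrt{2n}\,T+Cd^3h^3\log(2d).
\end{equation}
This is also true for $j=0$, since $\|G^{\pm1}\|\le e^T$.

Fix $m$. The process $F_{m-k}(\Pi_kx)$, $0\le k\le m$, is a martingale that starts at $F_m(x)$ and ends at $\log\|\Pi_mx\|$. Its $k$th increment $\Delta_k$ is obtained by subtracting from
\[
F_{m-k}(G_k\Pi_{k-1}x)-F_{m-k}(\Pi_{k-1}x)
\]
its conditional mean. By (\ref{harnack}) and (\ref{tour}), we have $\|\Delta_k\|_\psi\le Cd^3h^3\log(2d)$ conditionally on the past. The standard bound for centered subexponential variables \cite[Section 2.7]{vershynin} shows that, if $C_1$ is large enough, then
\[
\E[e^{s\Delta_k}\mid G_1,\dots,G_{k-1}]\le e^{\sigma^2s^2}\qquad\text{for }0<s\le1/\sigma.
\]
Hence $\E\|\Pi_mx\|^s\le\exp(sF_m(x)+\sigma^2s^2m)$.

Finally, $m^{-1}\log\|\Pi_m\|\to\lambda\,\E T=0$ almost surely. The convergence also holds in $L^1$, because $|\log\|\Pi_m\||\le T_1+\dots+T_m$. Thus $\limsup_mF_m(x)/m\le0$, and the lemma follows.
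\end{proof}

Lemma \ref{moments} is an asymptotic statement. The next lemma turns it into a bound at a finite time, but in a norm that may be very far from the Euclidean one. The construction follows \cite[Section 2]{morris}.

\begin{lemma}\label{norm}
For every $m\ge1$ there is a deterministic norm $\|\cdot\|_*$ on $\R^d$, coming from an inner product, whose operator norm satisfies
\[
\big\|\log^+\|\Pi_m\|_*\big\|_4\le C\sigma\log(2d)\sqrt m.
\]
\end{lemma}

\begin{proof}
Let $s=1/(\sigma\sqrt m)\le1$ and define
\[
\varphi(x)=\sum_{k\ge0}e^{-2\sigma^2s^2k}\,\E\|\Pi_kx\|^s.
\]
The series converges by Lemma \ref{moments}. The function $\varphi$ is subadditive and homogeneous of degree $s$, so it is continuous. Also $\varphi(x)\ge\|x\|^s$, and shifting the index of summation gives
\[
\E\varphi(\Pi_mx)\le e^{2\sigma^2s^2m}\varphi(x)=e^2\varphi(x).
\]

Choose $e_1,\dots,e_d$ in the compact set $\{\varphi\le1\}$ so as to maximize $|\det(e_1,\dots,e_d)|$, and let $\|\cdot\|_*$ be the norm in which this basis is orthonormal. If $x=\sum_jx_je_j\ne0$, then replacing $e_j$ by $x/\varphi(x)^{1/s}$ cannot increase the absolute value of the determinant, so $|x_j|^s\le\varphi(x)$. Therefore $\|x\|_*^s\le\sqrt d\,\varphi(x)$, and
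\[
\E\|\Pi_m\|_*^s\le\sum_j\E\|\Pi_me_j\|_*^s\le e^2d^{3/2}.
\]
By Markov's inequality, $\mathbb{P}(\log\|\Pi_m\|_*>u)\le e^2d^{3/2}e^{-su}$. Integrating this tail proves the lemma.
\end{proof}

The last lemma lets us return to the Euclidean norm. What matters is that the exponent of $\alpha$ does not depend on the number of factors.

\begin{lemma}\label{loops}
Let $\|\cdot\|_*$ be any norm on $\R^d$ that comes from an inner product. If $\alpha\ge1$ and $\|g_j\|\le\alpha$ for $j=1,\dots,J$, then
\[
\|g_J\cdots g_1\|\le d^J\alpha^{d-1}\prod_{j=1}^J\max\{1,\|g_j\|_*\}.
\]
\end{lemma}

\begin{proof}
Take a basis $f_1,\dots,f_d$ that is orthonormal for $\|\cdot\|$ and orthogonal for $\|\cdot\|_*$, and let $\rho_a=\|f_a\|_*$. In this basis,
\[
|(g_j)_{ba}|\le\alpha\qquad\text{and}\qquad|(g_j)_{ba}|\le\|g_j\|_*\,\rho_a/\rho_b.
\]
Each entry of $g_J\cdots g_1$ is a sum of $d^{J-1}$ terms $\prod_j(g_j)_{a_ja_{j-1}}$, indexed by paths $a_0,\dots,a_J$ in $\{1,\dots,d\}$. Erasing loops in the order in which they appear divides the steps of such a path into closed loops and a self-avoiding path with at most $d-1$ steps. Use the first bound on the self-avoiding path and the second on the loops. The ratios $\rho_a/\rho_b$ cancel around each loop, so each term is at most $\alpha^{d-1}\prod_j\max\{1,\|g_j\|_*\}$ in absolute value. Finally, the norm of a matrix is at most $d$ times its largest entry in absolute value.
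\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $Z_m=\max_{0\le k\le m}\log\|\Pi_k\|\ge0$ and $z(m)=\|Z_m\|_4$. We claim that, for an absolute constant $C_2$,
\begin{equation}\label{claim}
z(m)\le C_2d^2\sigma\log(2d)\sqrt m\qquad\text{for all }m\ge1.
\end{equation}
Put $J=(3d)^4$. For $m\le J$ we have $z(m)\le m\|T\|_4\le9d^2\sigma\sqrt m$, so (\ref{claim}) holds.

For $m>J$ we argue by induction. Let $m'=\lceil m/J\rceil\le2m/J$, and divide the first $Jm'$ tours into $J$ blocks of $m'$ tours. Let $g_j$ be the product of the matrices in the $j$th block, and let $Z^{(j)}$ be the copy of $Z_{m'}$ defined by that block. Let $\|\cdot\|_*$ be the norm given by Lemma \ref{norm} for $m'$. Each $\Pi_k$ with $k\le m$ is a product of at most $J$ complete blocks followed by an initial part of one more block. Lemma \ref{loops} with $\alpha=\exp(\max_jZ^{(j)})$ therefore gives
\[
Z_m\le d\max_{j\le J}Z^{(j)}+\sum_{j=1}^J\log^+\|g_j\|_*+J\log d.
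\]
We take $L^4$ norms and use $\|\max_jZ^{(j)}\|_4\le J^{1/4}z(m')$ to obtain
\[
z(m)\le3d^2z(m')+CJ\sigma\log(2d)\sqrt{m'}.
\]
Since $\sqrt{m'}\le\sqrt{2m}/(9d^2)$, the induction hypothesis gives
\[
z(m)\le\Big(\frac{\sqrt2}{3}C_2+C\Big)d^2\sigma\log(2d)\sqrt m.
\]
This proves (\ref{claim}) if $C_2$ is large enough.

We now return to continuous time. Since $|\log\|S_t\||\le t$, we may assume that $t\ge1$. Start the chain in state $0$ and let $m=\lceil2t\rceil$. By Chebyshev's inequality, the clock rings $m$ or more times in $[0,t]$ with probability at most $1/t$. Otherwise $t$ falls within one of the first $m$ tours, and then $\log\|S_t\|\le Z_m+\max_{k\le m}T_k$. Hence
\begin{equation}\label{plus}
\E_0\log^+\|S_t\|\le z(m)+m^{1/4}\|T\|_4+1\le Cd^5h^3\log^2(2d)\sqrt t\le Cd^6h^3\sqrt t.
\end{equation}

Next we compare two initial distributions $\nu$ and $\nu'$. Start the chain from $\nu$, pick a state independently from $\nu'$, and let $\vartheta$ be the hitting time of that state. Then $\E\vartheta\le h$, and $(I_{\vartheta+t})_{t\ge0}$ is a copy of the chain started from $\nu'$. Its solution operator $S_t'=S_{\vartheta+t}S_\vartheta^{-1}$ satisfies
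\[
\big|\log\|S_t'\|-\log\|S_t\|\big|\le2\vartheta.
\]
So changing the initial distribution changes $\E\log^+\|S_t\|$ and $\E|\log\|S_t\||$ by at most $2h$. In particular, (\ref{plus}) holds for the stationary chain, with a larger constant. For that chain $\E_\pi\log\|S_t\|\ge0$ by (\ref{lambda}), and therefore
\[
\E_\pi\big|\log\|S_t\|\big|\le2\,\E_\pi\log^+\|S_t\|\le Cd^6h^3\sqrt t.
\]
Changing the initial distribution once more completes the proof.
\end{proof}

\begin{rem}
By (\ref{lambda}), the condition $\E_\pi\log\|S_t\|<0$ at a single time $t$ implies $\lambda<0$. Conversely, if $\lambda<0$, then Theorem \ref{finite} shows that this condition holds for all $t>Cd^{12}h^6K/\lambda^2$. It is also enough to watch one solution. If $X_0$ is a standard Gaussian vector independent of the chain and $v$ is a top right singular vector of $S_t$, then $|v^TX_0|\le\|X_t\|/\|S_t\|\le\|X_0\|$. Hence $\E|\log\|X_t\|-\log\|S_t\||\le C\log(2d)$.
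\end{rem}

\begin{example}
Let $d=1$, $A_0=1$, $A_1=-1$, and $Q=\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$. Then $\lambda=0$, and $\log\|S_t\|$ is asymptotically normal with variance $t/r$. So the factor $\sqrt t$ in Theorem \ref{finite} is optimal, and some power of $h$ is needed. Next let $n=1$ and let $A_0$ be the nilpotent Jordan block of size $d$. Then $K=h=1$ and $\lambda=0$, but at time $t=d-1$ we have $\log\|S_t\|\ge\log(t^t/t!)\sim d$. So some power of $d$ is needed as well.
\end{example}

\section{Medium switching is tractable}\label{medium}

We now turn Theorem \ref{finite} into algorithms. All input data are rational numbers written in binary, and running time is counted in bit operations. The dimension and the number of states are part of the input. Hitting times can be computed by solving linear equations, so the algorithms know $h$.

\begin{theorem}[fixed rate]\label{fixed}
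There is a randomized algorithm that, given $\{A_i\}_{i\in E}$, $rQ$, $K$, and $\eps,\delta\in(0,1)$, returns a number $\hat\lambda$ with
\[
\mathbb{P}(|\hat\lambda-\lambda|>\eps K)\le\delta.
\]
Its running time is polynomial in the length of the input, $h$, $1/\eps$, and $\log(1/\delta)$. In particular, it distinguishes the stable case $\lambda<-\eps K$ from the unstable case $\lambda>\eps K$.
\end{theorem}

\begin{proof}
Rescale time so that $K=1$. Let $C\ge1$ be an integer for which Theorem \ref{finite} holds, and put $t=\lceil40Cd^6h^3/\eps\rceil^2$. By Markov's inequality,
\[
\big|t^{-1}\log\|S_t\|-\lambda\big|\le\eps/2
\]
with probability at least $19/20$. It remains to simulate $\log\|S_t\|$.

Generate the Poisson clock and the skeleton from independent uniform variables, starting in state $0$. Stop and return $0$ if the clock rings more than $20t$ times before time $t$. This has probability at most $1/20$. Outside a further event of probability $1/20$, the first $O(t)$ bits of each uniform variable determine the skeleton and determine the ring times to within $e^{-4t}$. Moving the ring times by this amount changes the coefficient matrix on a set of times of measure at most $21te^{-4t}$. By Duhamel's formula, this changes $S_t$ by at most $42te^{-3t}$.

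The resulting product of at most $20t+1$ matrix exponentials can be evaluated to within $e^{-4t}$ in polynomial time, using Taylor series. Since $\|S_t\|\ge e^{-t}$, we obtain a matrix $\tilde S$ with $\|\tilde S-S_t\|\le\frac12\|S_t\|$. The logarithm of the Frobenius norm of $\tilde S$ then differs from $\log\|S_t\|$ by at most $\log(2\sqrt d)\le\eps t/4$. We divide this logarithm by $t$ and return the result to accuracy $\eps/4$.

One run is within $\eps$ of $\lambda$ with probability at least $17/20$. The median of $O(1+\log(1/\delta))$ independent runs is within $\eps$ of $\lambda$ with probability at least $1-\delta$.
\end{proof}

The next theorem treats the setting of \cite{lawley}. It makes the slow and fast switching theorems of that paper quantitative, and it resolves the range of rates between them. Let $H_1$ denote the value of $H$ when $r=1$.

\begin{theorem}[all rates]\label{all}
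Assume that $\|A_i\|\le1$ and $|Q_{ii}|\le1$ for all $i$. Assume also that $\beta\ge1$ and $\gamma>0$ satisfy $\|e^{tM}\|\le\beta e^{-\gamma t}$ for all $t\ge0$ and all $M\in\{A_0,\dots,A_{n-1},\bar A\}$. Put
\[
a=\gamma/\beta,\qquad b=8\beta^2(1+H_1)/\gamma.
\]
\begin{enumerate}
\item If $r\notin(a,b)$, then $\lambda(r)<0$.
\item There is a randomized algorithm that, given these data and $\eps,\delta\in(0,1)$, returns a step function $\hat\lambda$ such that $\sup_{a\le r\le b}|\hat\lambda(r)-\lambda(r)|\le\eps$ with probability at least $1-\delta$. Its running time is polynomial in the length of the input, $H_1$, $\beta$, $1/\gamma$, $1/\eps$, and $\log(1/\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in \cite{lawley}, if there are $k$ switches before time $t$, then $\|S_t\|\le\beta^{k+1}e^{-\gamma t}$. Switches occur at rate at most $r$, so $\lambda(r)\le r\log\beta-\gamma$. This is negative for $r\le a$.

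For $r\ge b$ we use a perturbed Lyapunov function. Let $P=\int_0^\infty e^{t\bar A^T}e^{t\bar A}\,dt$. Then
\[
\bar A^TP+P\bar A=-I,\qquad\tfrac12I\le P\le\kappa I,\qquad\text{where }\kappa=\beta^2/(2\gamma).
\]
The matrices $D_i=(A_i-\bar A)^TP+P(A_i-\bar A)$ satisfy $\|D_i\|\le4\kappa$ and $\sum_i\pi_iD_i=0$. Let $W_i$ be the expected integral of $D_{I_s}$ up to the hitting time of $0$, for the chain with generator $Q$ started at $i$. Then $\|W_i\|\le4\kappa H_1$ and $\sum_jQ_{ij}W_j=-D_i$. This equation holds for $i\ne0$ by conditioning on the first jump, and then for $i=0$ because $\pi Q=0$.

Put $V(x,i)=x^T(P+W_i/r)x$. Since $r\ge16\kappa H_1$, we have $\frac14\|x\|^2\le V\le(\kappa+\frac14)\|x\|^2$. The generator of $(X_t,I_t)$ applied to $V$ equals
\[
-\|x\|^2+r^{-1}x^T(A_i^TW_i+W_iA_i)x\le-\tfrac12\|x\|^2.
\]
Thus $\E\|S_t\|^2$ decays exponentially, and $\lambda(r)<0$ by Jensen's inequality. This proves the first statement.

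For $a\le r\le b$ we may take $K=b$, and then $h\le1+bH_1/a$. By Theorem \ref{finite}, there is a time $t$, polynomial in the stated parameters, such that $f(r)=t^{-1}\E_0\log\|S_t\|$ is within $\eps/8$ of $\lambda(r)$ throughout $[a,b]$. Chains with rates $r$ and $r'$ can be coupled to agree on $[0,t]$ with probability at least $1-t|r-r'|$. Since $|\log\|S_t\||\le t$, it follows that $|f(r)-f(r')|\le2t|r-r'|$. Hence
\[
|\lambda(r)-\lambda(r')|\le\eps/2\qquad\text{whenever }|r-r'|\le\eps/(8t).
\]
Now apply Theorem \ref{fixed} at each point of a grid with this spacing, with accuracy $\eps/2$ and with failure probability equal to $\delta$ divided by the number of grid points.
\end{proof}

\section{Slow switching can be undecidable}\label{slow}

Theorem \ref{all} uses the Hurwitz assumption to confine the search for transitions to a known interval of rates. We now show that if the matrices are allowed to have the eigenvalue zero, then the behavior at slow rates can encode an undecidable problem. Throughout this section, $E=\{0,1,2\}$ and
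\[
Q=\begin{pmatrix}-1&\frac12&\frac12\\1&-1&0\\1&0&-1\end{pmatrix}.
\]
Thus every holding time is exponential with rate $r$, and the chain alternates between $0$ and a uniformly chosen element of $\{1,2\}$.

\begin{theorem}[no test for a stabilizing rate]\label{undecidable}
No algorithm decides, given integer $32\times32$ matrices $A_0,A_1,A_2$ with eigenvalues in $\{0,-1\}$, whether there is a rate $r>0$ for which almost surely every solution goes to zero.
\end{theorem}

As in \cite{tb}, we reduce from the mortality problem. It is undecidable whether some product of two given $15\times15$ integer matrices is the zero matrix \cite{cassaigne}. The theorem therefore follows from the next example.

\begin{example}\label{mortal}
From integer $15\times15$ matrices $M_1$ and $M_2$, we will construct explicit integer $32\times32$ matrices $A_0,A_1,A_2$ such that
\begin{enumerate}
\item Every eigenvalue of each $A_i$ is $0$ or $-1$.
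\item If some product of $M_1$ and $M_2$ is zero, then $\lambda(r)<0$ for all sufficiently small $r$.
\item If no product of $M_1$ and $M_2$ is zero, then $\lambda(r)>0$ for every $r>0$.
\end{enumerate}
\end{example}

Define projections on $\R^{15}\times\R^{15}$ by
\[
P_0(x,y)=(x+y,0),\qquad P_j(x,y)=(0,\,y+10^6M_jx)\quad\text{for }j=1,2.
\]
We also use a pair of Jordan matrices of the kind studied in \cite{benaim},
\[
B_0=\begin{pmatrix}-1&10\\0&-1\end{pmatrix},\qquad B_1=B_2=\begin{pmatrix}-1&0\\10&-1\end{pmatrix}.
\]
Let $A_i$ be block diagonal with blocks $P_i-I$ and $B_i$. The first statement is clear. Moreover $\lambda=\max\{\lambda_P,\lambda_B\}$, where $\lambda_P$ and $\lambda_B$ are the exponents of the two blocks.

\begin{lemma}\label{Bblock}
We have $\lambda_B<0$ for all sufficiently small $r$, and $\lambda_B>0$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Since $\|e^{\tau B_i}\|\le e^{-\tau}(1+10\tau)$, Jensen's inequality gives $\lambda_B\le-1+r\log(1+10/r)$. This proves the first claim.

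Put $U(u)=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$. Apart from the scalar factor $e^{-t}$, the solution operator after $2m$ holding times is an alternating product of the matrices $U(10\tau_k)$ and their transposes. Its trace is a polynomial in the $\tau_k$ with nonnegative coefficients, so the logarithm of the trace is a convex function of the variables $\log\tau_k$. By Jensen's inequality, its expectation is at least $\log\operatorname{tr}\big((U(u)^TU(u))^m\big)$, where
\[
u=\exp(\E\log(10\tau_1))\ge5/r.
\]
Here we used that $\E\log(r\tau_1)$ is minus Euler's constant, which exceeds $-\log2$. The largest eigenvalue of $U(u)^TU(u)$ is $\exp(2\operatorname{arcsinh}(u/2))$, and $2m$ holding times have mean total length $2m/r$. Hence
\[
\lambda_B\ge-1+r\operatorname{arcsinh}\frac5{2r}.
\]
The right side is increasing in $r$ and is positive at $r=1$.
\end{proof}

\begin{lemma}\label{Pblock}
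If some product of $M_1$ and $M_2$ is zero, then $\lambda_P<0$ for all sufficiently small $r$. Otherwise $\lambda_P>0$ for all $r\le1$.
\end{lemma}

\begin{proof}
Start the chain at $0$. Let $R_m$ be the solution operator of the first block after $2m$ holding times, spent in the states $0,j_1,0,j_2,\dots,0,j_m$. Then $R_m$ is a product of $m$ independent, identically distributed matrices, and
\begin{equation}\label{Rm}
\frac2r\lambda_P=\lim_{m\to\infty}\frac1m\E\log\|R_m\|=\inf_{m\ge1}\frac1m\E\log\|R_m\|.
\end{equation}
Because $P_i$ is a projection, $e^{\tau(P_i-I)}=P_i+e^{-\tau}(I-P_i)$. So, given the states, $R_m$ is a polynomial in the variables $z_k=e^{-\tau_k}$ that has degree at most one in each variable. Its constant term is the map
\begin{equation}\label{constant}
P_{j_m}P_0\cdots P_{j_1}P_0:(x,y)\mapsto\big(0,\,10^{6m}M_{j_m}\cdots M_{j_1}(x+y)\big).
\end{equation}

Suppose that some product of length $m$ is zero, and put $\Lambda=\max_i(\|P_i\|+\|I-P_i\|)^{2m}$. We always have $\|R_m\|\le\Lambda$. With probability at least $2^{-m}$ the constant term vanishes, and then $\|R_m\|\le\Lambda\max_kz_k$. Since $\E\min_{k\le2m}\tau_k=1/(2mr)$ and the holding times are independent of the states,
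\[
\E\log\|R_m\|\le\log\Lambda-\frac{2^{-m}}{2mr}.
\]
This is negative for small $r$, so $\lambda_P<0$ by (\ref{Rm}).

Now suppose that no product is zero and that $r\le1$. Each $z_k$ has density $rz^{r-1}$ on $(0,1)$. We claim that
\begin{equation}\label{affine}
\E\log|p+qz_k|\ge\log|p|-6\qquad\text{for all real }p\text{ and }q.
\end{equation}
We may assume that $p=1$. The claim is clear if $q\ge-\frac12$. If $q<-\frac12$, then $|q|z_k$ has density at most $2\max\{1,1/v\}$ at $v>0$. The negative part of $\log|1+qz_k|$ therefore has mean at most
\[
2\int_0^2\max\{1,1/v\}\,\big|\log|1-v|\big|\,dv=2\Big(\frac{\pi^2}6+1\Big)<6,
\]
which proves (\ref{affine}).

Given the states, $M_{j_m}\cdots M_{j_1}$ is a nonzero integer matrix. By (\ref{constant}), some entry of $R_m$ has a constant term of absolute value at least $10^{6m}$. Applying (\ref{affine}) to this entry, one variable at a time, gives
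\[
\E\log\|R_m\|\ge m(6\log10-12).
\]
Since $6\log10>12$, we conclude from (\ref{Rm}) that $\lambda_P>0$.
\end{proof}

If some product is zero, then both blocks are stable for small $r$. If no product is zero, then the first block is unstable for $r\le1$ and the second is unstable for $r\ge1$. This verifies Example \ref{mortal} and proves Theorem \ref{undecidable}.

\section{Conclusions}

The stability of a stochastically switched linear ODE can depend on the switching rate in a complicated way, but we have shown that it can be determined efficiently up to any margin. The randomness of the holding times rules out hidden cancellations, so a polynomial stretch of one trajectory reveals the long time growth rate. On the other hand, the exact question of whether some rate is stabilizing has no algorithmic answer.

We have not tried to optimize the powers of $d$ and $h$, and they are too large to serve as a practical stopping rule. Our proof also leaves two cases open. It uses the continuous distribution of the holding times, so it does not apply to products of well conditioned invertible matrices in discrete time. It also treats only the top exponent, since passing to exterior powers can increase the dimension exponentially.

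\end{document}
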